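# THE MAXIMUM VOLTAGE RESPONSIVITY OF UNBIASED Bi₄Ti₃O₁₂ THIN-FILM ULTRAVIOLET DETECTORS WITH RESISTOR–CAPACITOR COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract**

*An unbiased Bi₄Ti₃O₁₂ (BIT) film under chopped light acts as a photocurrent source shunted by a capacitive reactance X. Its signal is normally read directly across a load resistance R. This paper maximizes the voltage responsivity over all networks of resistors and capacitors joining the film to the load.*

*Direct connection is optimal when X and R differ by a factor of at most 1+√2. For a large mismatch, a spiral network exceeds the directly connected responsivity by a factor asymptotic to 0.530 × (mismatch)^0.146, and no network does asymptotically better. The exponent is sin²(π/8), and the constant is also found in closed form. The results are proved for the linear equivalent circuit and hold for any film material. No measurement or simulation is reported.*

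**Keywords: Bi₄Ti₃O₁₂, UV detectors, voltage responsivity, RC networks.**

## 1. Introduction

Ferroelectric films detect ultraviolet light without a bias supply. Pintilie et al. [1] observed photovoltaic signals in BIT. Fuad et al. [2] made Al/BIT/Pt detectors by laser ablation and measured their voltage responsivity across 100 kΩ at 1 kHz. Later work on ferroelectric detectors has raised the photocurrent, for example with heterojunction fields [3] or by tuning the polarization [4]. Trap-assisted multiplication gives more than one electron per photon, but it draws on an applied bias [5].

However good the film, direct connection limits the voltage per unit photocurrent to the parallel impedance of film and load. Resistors and capacitors, which can be made as thin films, are able to pass this limit. RC networks with gain above one go back to Epstein [6] and to Fialkow and Gerst [7], and polyphase filters [8,9] are a familiar example. A four-phase cascade whose impedance rises by a factor Λ per stage gains √2Λ/(1+Λ) per stage. At best (Λ ≈ 8), its gain grows as about the 0.11 power of the overall impedance ratio. Conservation of complex power excludes only exponents above 1/2. To my knowledge, the optimum over all RC networks has not been determined.

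This paper gives the optimal exponent, the exact leading constant, and networks that attain them. The method uses several earlier ideas:

- Tellegen's identity [10];
- the sector property of the map z|z|^(p−2), due to Liskevich and Perelmuter [11] and related to p-ellipticity [12];
- Michell's pairing of an optimal truss with a test field on the same mesh [13].

Everything needed from these sources is proved below.

## 2. Detector model

The film is a current source $I_{ph}=R_IP_{inc}$ in parallel with a capacitance $C$. Here $R_I$ is the short-circuit current responsivity, whether photovoltaic or pyroelectric. All amplitudes refer to the chopping frequency $\omega$, and $X=1/\omega C$.

The film and the load $R$ are two branches of a finite connected network. Every other branch has an admittance $y$ with $\operatorname{Re}y\ge0$ and $\operatorname{Im}y\ge0$. The size and topology are unrestricted, so the upper bounds also cover leakage, dielectric loss and stray capacitance. Inductors, transformers and active elements are excluded.

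If $V$ is the load voltage, the voltage responsivity is

$$R_V=\frac{|V|}{P_{inc}}=R_I\,Z,\qquad Z=\left|\frac{V}{I_{ph}}\right|. \tag{1}$$

Define

$$x=\frac{\min(R,X)}{\max(R,X)},\qquad G(x)=\sup_{\text{networks}}\frac{Z}{\min(R,X)} .$$

Direct connection gives $Z/\min(R,X)=(1+x^2)^{-1/2}<1$.

The supremum depends only on $x$. Indeed, scaling all admittances leaves the ratio unchanged. Replacing every $y$ by $i\bar y$ interchanges resistors and capacitors and preserves $Z$, and reciprocity then interchanges source and output. The proofs may therefore assume $R\le X$, so that $x=\omega CR$.

Table 1 lists the values used for illustration.

Table 1. Parameters of the BIT detector.

| Parameter | Value | Origin |
|---|---|---|
| Thickness and area | 200 nm, 1 mm² | [2] |
| Chopping frequency and load | 1 kHz, 100 kΩ | [2] |
| Wavelength | 230 nm | [2] |
| Relative permittivity | 130 | assumed |
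| $C$ and $X$ | 5.76 nF, 27.7 kΩ | calculated |
| $R_I$ at one electron per photon | 0.186 A/W | calculated |

## 3. Results and discussion

Put

$$k=1+\sqrt2,\qquad p=k^2+1=2k+2,\qquad \gamma=\frac1p=\sin^2\frac\pi8\approx0.1464 .$$

**Theorem.**

*(a) For all $0<x\le1$,*

$$G(x)\le\cos\frac\pi8\left(\frac{\tan(\pi/8)}{x}\right)^{\gamma}\approx0.812\,x^{-\gamma}.$$

*(b) For $\sqrt2-1\le x\le1$, direct connection is optimal: $G(x)=(1+x^2)^{-1/2}$. In particular, (a) is an equality at $x=\sqrt2-1$.*

*(c) As $x\to0$,*

$$G(x)=(A+o(1))\,x^{-\gamma},\qquad A=(\pi\gamma)^{\gamma}\left(\frac{2(1-\gamma)}{\pi}\right)^{1-\gamma}\approx0.530 .$$

### 3.1. The bound for all networks

Switch off the light, remove the load, and hold the two load terminals at the complex potentials $+1$ and $-1$. Let $2Y$ be the current drawn, and let $z,w$ be the potentials of the film electrodes. The voltage gain is $T=|z-w|/2$. By reciprocity,

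$$\frac ZR=\frac{T}{|1+RY|}. \tag{2}$$

For a map $F:\mathbb C\to\mathbb C$ and $z\ne w$, write

$$s(z,w)=\frac{F(z)-F(w)}{z-w},\qquad m_F(z,w)=\operatorname{Re}s-|\operatorname{Im}s| .$$

Call $F$ *admissible* if $m_F\ge0$ for all pairs. Write $L(y)=\operatorname{Re}y+\operatorname{Im}y$. The case $T=0$ gives no signal and can be ignored.

**Lemma 1.** *For every network and every admissible $F$,*

$$L\big(Y\,\overline{s(1,-1)}\big)\ge\omega C\,T^2\,m_F(z,w).$$

*Proof.* Multiply Kirchhoff's current law at each node by the conjugate of $F$ at that node's potential, and add. This gives

$$4Y\,\overline{s(1,-1)}=\sum_e y_e|\Delta V_e|^2\,\bar s_e , \tag{3}$$

summed over branches with nonzero voltage. For $y=g+ib$ with $g,b\ge0$,

$$L(y\bar s)=(g+b)\operatorname{Re}s+(b-g)\operatorname{Im}s\ge(g+b)\,m_F\ge0 .$$

Apply $L$ to (3) and keep only the film branch. ∎

With $F(z)=z$, equation (3) also shows that $\operatorname{Re}Y\ge0$ and $\operatorname{Im}Y\ge\omega CT^2$.

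**Lemma 2.** *The map $F_0(z)=z|z|^{2k}$ is admissible. With $c=(z+w)/2$ and $T=|z-w|/2$,*

$$m_{F_0}(z,w)\ge T^{2k}\left(1+|c|^2/T^2\right)^{k-1}.$$

*Proof.* By rotation, scaling and reflection, take $z=c+1$, $w=c-1$ and $c=\xi+i\eta$ with $\xi,\eta\ge0$. Put $u=1+|c|^2$ and

$$S_\pm=\tfrac12\left[(u+2\xi)^k\pm(u-2\xi)^k\right].$$

Then $s=S_++cS_-$, so $m_{F_0}=S_++(\xi-\eta)S_-$. Convexity gives $S_+\ge u^k$, which settles the case $\xi\ge\eta$.

For $\xi<\eta$, use

$$S_-/S_+=\tanh\big(k\operatorname{artanh}(2\xi/u)\big)\le2k\xi/u .$$

Since $k^2=2k+1$,

$$m_{F_0}\ge\frac{S_+}{u}\big[u-2k\xi(\eta-\xi)\big]=\frac{S_+}{u}\big[1+(k\xi-\eta)^2\big]\ge u^{k-1}. \qquad∎$$

*Proof of (a) and (b).* For $F_0$, $s(1,-1)=1$, so the lemmas give $L(Y)\ge\omega CT^p$. Together with $L(Y)\ge\omega CT^2$, this yields

$$L(Y)\ge\omega C\,T^q\qquad(2\le q\le p). \tag{4}$$

Let $\pi/8\le\alpha\le\pi/4$ and $q=1/\sin^2\alpha$. By (4) and the weighted arithmetic–geometric mean inequality,

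$$\begin{aligned}|1+RY|&\ge\operatorname{Re}\big[e^{-i\alpha}(1+RY)\big]\\&\ge\cos^2\alpha\,\frac1{\cos\alpha}+\sin^2\alpha\,\frac{xT^q}{\sin\alpha}\ \ge\ \frac{T}{\cos\alpha}\left(\frac{x}{\tan\alpha}\right)^{\sin^2\alpha}.\end{aligned}$$

Insert this in (2). The choice $\alpha=\pi/8$ gives (a). For $x\ge\tan(\pi/8)=\sqrt2-1$, the choice $\tan\alpha=x$ gives $G\le(1+x^2)^{-1/2}$, which direct connection attains. ∎

### 3.2. A spiral mesh of potentials

Part (c) rests on a mesh in the plane of complex potentials. The same mesh supplies both the network and the test map that proves it optimal. Its shape at large radius follows from a mixing property of the persistent random walk.

**Lemma 3.** *Take two nonnegative arrays of masses on the circle, with total mass one. In each step, rotate one array by $+\beta$ and the other by $-\beta$. Then keep their sum at each site and multiply their difference by $1-\varepsilon$.*

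*Suppose that $\beta\to0$, $\varepsilon/\beta\to2\sqrt2$ and $n\beta\to\infty$. After $n$ steps, each array is nonnegative and tends weakly to $d\varphi/4\pi$. Its sums against $e^{i\varphi}$ over arcs converge uniformly in the arc and in the initial arrays.*

*Proof.* Each step takes convex combinations, so the masses stay nonnegative. On the $j$th Fourier coefficients, a step acts by a matrix of Euclidean norm at most one. This matrix equals $\mathbf 1+\beta H_j+o(\beta)$, where

$$H_j=\begin{pmatrix}-\sqrt2+ij&\sqrt2\\ \sqrt2&-\sqrt2-ij\end{pmatrix}.$$

For $j\neq0$, the eigenvalues $-\sqrt2\pm\sqrt{2-j^2}$ have negative real parts. Choose $t$ with $\|e^{tH_j}\|<1/2$. For small $\beta$, every block of $\lfloor t/\beta\rfloor$ steps at least halves the norm, so these coefficients tend to zero.

For $j=0$, the difference of the two masses is multiplied by $(1-\varepsilon)^n\to0$. This proves weak convergence along any sequence of initial arrays. The limit has no atoms, so the convergence is uniform over arcs. ∎

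Define the constants

$$\chi=\arctan k^{-2},\qquad \varphi_0=\frac\pi2+\chi,\qquad \rho=\frac{2\cos\chi}{\pi},\qquad B=\frac1{\pi\rho^{\,p-1}} .$$

Let $\beta=\pi/(2N)$ with $N$ a large integer. Define acute angles $\theta$ and $\theta'=\theta+\beta$ by

$$\tan\theta\,\tan\theta'=k^2. \tag{5}$$

Since $\tan(3\pi/8)=k$, both angles equal $3\pi/8+O(\beta)$.

The nodes of level $n\ge0$ are labelled by the $2N$ angles $\varphi\in\varphi_0+(n+1)\beta+2\beta\mathbb Z$, taken modulo $2\pi$. Put $v_0(\varphi)=1$ on the half circle $(\varphi_0-\pi,\varphi_0)$ and $v_0(\varphi)=-1$ on the other half. For $n\ge1$, define the potential $v_n$ and real numbers $a_n,b_n$ by

$$v_n(\varphi)=v_{n-1}(\varphi+\beta)+a_n(\varphi)e^{i(\varphi-\theta)}=v_{n-1}(\varphi-\beta)+b_n(\varphi)e^{i(\varphi+\theta)} . \tag{6}$$

Each node is thus joined to the previous level by an *a-edge* and a *b-edge*. By symmetry, $v_n(\varphi+\pi)=-v_n(\varphi)$.

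On level 1, $a_1=b_1=0$ except at $\varphi_0$ and $\varphi_0+\pi$. At those two nodes,

$$(a_1+b_1)\sin\theta=2\cos\chi,\qquad(b_1-a_1)\cos\theta=2\sin\chi .$$

Both lengths are positive because $\tan\chi\tan\theta<1$. For $n\ge1$, equation (6) gives

$$a_{n+1}(\varphi)e^{-i\theta}-b_{n+1}(\varphi)e^{i\theta}=a_n(\varphi-\beta)e^{-i\theta'}-b_n(\varphi+\beta)e^{i\theta'} . \tag{7}$$

So the sum of the two shifted lengths is multiplied by $r=\sin\theta'/\sin\theta>1$, and their difference by $\cos\theta'/\cos\theta$. After division by $r$, this is the step of Lemma 3 with $1-\varepsilon=\tan\theta/\tan\theta'$. Hence all lengths are nonnegative, and

$$\sum_\varphi(a_{n+1}+b_{n+1})\sin\theta=4r^n\cos\chi=2\pi\rho\,r^n .$$

Neighbouring nodes on one level differ by

$$v_n(\varphi+\beta)-v_n(\varphi-\beta)=e^{i\varphi}\big[(b_{n+1}-a_{n+1})\cos\theta+i(a_{n+1}+b_{n+1})\sin\theta\big]. \tag{8}$$

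Sum (8) over a half circle, and use the symmetry and Lemma 3. Uniformly in $\varphi$,

$$v_n(\varphi)=\rho\,r^n\big(e^{i\varphi}+o(1)\big)\qquad(\beta\to0,\ n\beta\to\infty). \tag{9}$$

Note also that $\ln r=\beta/k+O(\beta^2)$.

### 3.3. The coupling network

**Proposition 1.** *As $t\to\infty$, there are networks with $T=t(1+o(1))$ and*

$$Ye^{-i\chi}=(1+i+o(1))\,B\,\omega C\,T^p .$$

*Proof.* Choose $\beta$ with $\beta\ln t\to0$, and choose $M$ with $\rho r^M=t(1+o(1))$. Then $M\beta\to\infty$ and $M\beta^2\to0$.

Keep levels $0$ to $M$. Join the level-0 nodes at $+1$ into one load terminal and those at $-1$ into the other. Connect the film between two opposite nodes of level $M$, at potentials $\pm z$. By (9), $T=|z|=t(1+o(1))$.

Make each a-edge a resistor of admittance $I_n/a_n$, and each b-edge a capacitor of admittance $iJ_n/b_n$. The numbers $I_n(\varphi),J_n(\varphi)\ge0$ are chosen below. An edge of zero length is a wire, and an edge with zero current is omitted.

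Put $\psi=3\pi/4-\theta=3\pi/8+O(\beta)$ and $\psi'=\psi-\beta$. With the potentials (6), the current reaching node $(n,\varphi)$ from the previous level is

$$-I_ne^{i(\varphi-\theta)}-iJ_ne^{i(\varphi+\theta)}=e^{i(\varphi+\pi/4)}\big(I_ne^{i\psi}+J_ne^{-i\psi}\big). \tag{10}$$

Assign currents to the wires by the same formula.

On level $M$, set $I_M=J_M=0$ except at the two film nodes. There (10) must equal $\pm2i\omega Cz$, which by (9) means

$$I_Me^{i\psi}+J_Me^{-i\psi}=2\omega CT\big(e^{i\pi/4}+o(1)\big).$$

The solution is positive, since $\psi\to3\pi/8>\pi/4$. Adding the two film nodes gives

$$\sum_\varphi(I_M+J_M)\cos\psi=2\sqrt2\,\omega CT\,(1+o(1)).$$

On the lower levels, Kirchhoff's current law reads

$$I_n(\varphi)e^{i\psi}+J_n(\varphi)e^{-i\psi}=I_{n+1}(\varphi-\beta)e^{i\psi'}+J_{n+1}(\varphi+\beta)e^{-i\psi'} .$$

Use it to define $I_n,J_n$ for $n=M-1,\dots,0$. Each step multiplies the sum by $\mu=\cos\psi'/\cos\psi$ and the difference by $\sin\psi'/\sin\psi$. After division by $\mu$, this is again the step of Lemma 3, now with $1-\varepsilon=\tan\psi'/\tan\psi$. All element values are therefore nonnegative.

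The potentials (6) solve the resulting network exactly. The solution is unique: the difference of two solutions satisfies $\sum_e L(y_e)|\Delta V_e|^2=0$ and vanishes at the terminals.

At level 0, expression (10) is the current supplied from outside. Summing it over the terminal at $+1$ and using Lemma 3,

$$2Y=(1+o(1))\,e^{i\pi/4}\,\frac{2\sqrt2\,\omega CT\mu^M}{2\pi}\int_{\chi-\pi/2}^{\chi+\pi/2}e^{i\varphi}\,d\varphi .$$

The integral equals $2e^{i\chi}$. Finally, $\ln\mu=k\beta+O(\beta^2)=k^2\ln r+O(\beta^2)$, so $\mu^M=(T/\rho)^{p-1}(1+o(1))$. ∎

### 3.4. Optimality of the network

**Proposition 2.** *Every sequence of networks with $T\to\infty$ satisfies*

$$\operatorname{Re}(Ye^{-i\chi})\ge(B-o(1))\,\omega C\,T^p .$$

*Proof.* Use the infinite mesh, with $\beta$ chosen so that $\beta\ln T\to0$.

*Step 1: the mesh tiles the plane.* Let cell $(n,\varphi)$ have the vertices

$$v_{n-1}(\varphi),\quad v_n(\varphi-\beta),\quad v_{n+1}(\varphi),\quad v_n(\varphi+\beta),$$

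with the first omitted when $n=0$. For $n\ge1$, its successive sides have directions $\varphi-\theta'$, $\varphi+\theta$, $\varphi+\pi-\theta$ and $\varphi+\pi+\theta'$. By (7), each cell is either a single point, which is discarded, or a counterclockwise convex polygon with nonempty interior. Level 0 consists of two triangles with the common base $[-1,1]$.

Each edge of positive length belongs to two cells, on opposite sides of it. The boundaries of the cells up to level $n$ therefore add up to the closed zigzag through the nodes of levels $n$ and $n+1$. For small $\beta$ and all large $n$, equation (9) shows that this zigzag winds once around the disc $|\zeta|<\rho r^n/2$, and that later cells miss this disc. The winding number counts the cells containing a generic point. Hence the cells form a locally finite tiling of the plane.

*Step 2: the test map.* Put $\lambda=\sin2\theta/\sin2\theta'$. On cell $(n,\varphi)$, define the real-linear map

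$$D:\ e^{i\varphi}(\xi+i\eta)\mapsto\lambda^ne^{i\varphi}(k^2\xi+i\eta).$$

Equation (5) gives

$$De^{i(\varphi\pm\theta)}=\pm i\lambda^n\frac{\sin\theta}{\cos\theta'}e^{i(\varphi\mp\theta')},\qquad De^{i(\varphi\pm\theta')}=\pm i\lambda^n\frac{\sin\theta'}{\cos\theta}e^{i(\varphi\mp\theta)} .$$

The side of direction $\varphi\pm\theta$ is shared with cell $(n+1,\varphi\mp\beta)$. These formulas show that the maps of the two cells agree along it. The two level-0 triangles carry the same map.

The field $D$ is therefore curl-free, and it is the derivative of a continuous piecewise affine map $F$. Since $D$ is the same at opposite points, $F$ can be taken odd.

For any vector $\zeta\ne0$, the quotient $D\zeta/\zeta$ lies on the circle with centre $\lambda^n(k^2+1)/2$ and radius $\lambda^n(k^2-1)/2$. The ratio of radius to centre is $1/\sqrt2$, so this circle lies in the convex sector $|\arg s|\le\pi/4$. Averaging along segments shows that $F$ is admissible.

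On the base $[-1,1]$,

$$s(1,-1)=e^{i\chi}(\cos\chi-ik^2\sin\chi)=(1-i)e^{i\chi}\cos\chi .$$

Lemma 1 thus becomes

$$\pi\rho\,\operatorname{Re}(Ye^{-i\chi})\ge\omega C\,T^2\,m_F(z,w). \tag{11}$$

*Step 3: the test map at large radius.* The segment (8) lies in cell $(n,\varphi)$. Apply $D$ to it and sum over a half circle. Lemma 3 gives

$$F(v_n(\varphi))=\rho\,(r\lambda)^n\big(e^{i\varphi}+o(1)\big).$$

Also $\ln\lambda=2\beta+O(\beta^2)=2k\ln r+O(\beta^2)$. Hence $\lambda^n=r^{2kn}(1+o(1))$ uniformly for $r^n\le T^2$. Since $F$ is affine on each cell, comparison with (9) gives

$$F(\zeta)=\rho^{-2k}F_0(\zeta)(1+o(1))\qquad\text{uniformly for }T^{1/2}\le|\zeta|\le T^{3/2}.$$

Cells meeting the disc $|\zeta|\le T^{1/2}$ have $r^n=O(T^{1/2})$. In that disc, $\|D\|=O(T^k)$ and $F=O(T^{k+1/2})$. Consequently, for any fixed $c_0$,

$$F-\rho^{-2k}F_0=o(T^{2k+1})\qquad\text{uniformly for }|\zeta|\le(c_0+1)T. \tag{12}$$

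*Step 4: conclusion.* Fix $c_0$ so that $(1+c_0^2)^{k-1}\sin\chi\ge B$.

If $|z+w|/2\le c_0T$, then (12) and Lemma 2 give $m_F(z,w)\ge(\rho^{-2k}-o(1))T^{2k}$. Equation (11) then proves the claim, because $2k+1=p-1$.

If $|z+w|/2>c_0T$, apply Lemmas 1 and 2 with $F_0$ instead:

$$\operatorname{Re}(Ye^{-i\chi})\ge L(Y)\sin\chi\ge(1+c_0^2)^{k-1}\sin\chi\;\omega CT^p\ge B\,\omega CT^p. \qquad∎$$

*Proof of (c).* Let $x\to0$. By (2), $Z/R\le T$, so networks with bounded $T$ contribute only $o(x^{-\gamma})$.

For networks with $T\to\infty$, put $u=BxT^p$. Proposition 2 gives

$$\frac ZR=\frac{T}{|e^{-i\chi}+RYe^{-i\chi}|}\le(1+o(1))\,(Bx)^{-\gamma}\frac{u^\gamma}{\cos\chi+u}. \tag{13}$$

The last fraction is largest at $u=\cos\chi/(p-1)=\sin\chi$. Its value there is $\gamma^\gamma(1-\gamma)^{1-\gamma}(\cos\chi)^{\gamma-1}$. Since $B^{-\gamma}=\pi^\gamma\rho^{1-\gamma}$ and $\rho/\cos\chi=2/\pi$, it follows that $G(x)\le(A+o(1))x^{-\gamma}$.

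Conversely, apply Proposition 1 with $Bxt^p=\sin\chi$. Then

$$e^{-i\chi}+RYe^{-i\chi}\to e^{-i\chi}+(1+i)\sin\chi=\cos\chi+\sin\chi .$$

These networks therefore attain the maximum in (13) asymptotically. ∎

### 3.5. Application to BIT films

For the detector of Table 1, $x\approx0.277$, and direct connection gives $Z\approx26.7$ kΩ. With the assumed permittivity, the relation $V=RI_{ph}$ used in [2] thus overstates the voltage per unit current by a factor of about 3.7.

Part (a) bounds $Z$ by about 27.1 kΩ for every RC network. At one electron per photon, the responsivity at this operating point cannot exceed about 5.0 kV/W, and direct connection is within 2% of the optimum. A useful improvement needs a larger mismatch, such as a small pixel or a high load resistance.

Part (c) is asymptotic, so a small example that can be checked exactly is useful. Table 2 gives a two-stage network of the familiar polyphase type. Each listed branch is accompanied by a copy joining the nodes of opposite potential, making eight elements. The load terminals are at $\pm1$ and the film electrodes are at $\pm z$.

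Table 2. An eight-element network, with $v=7i/8$ and $z=1+3i/4$.

| Branch | Element | Admittance divided by $\omega C$ |
|---|---|---|
| $-1$ to $v$ | resistor | $1136/15$ |
| $+1$ to $v$ | capacitor | $1024i/15$ |
| $v$ to $z$ | resistor | $16$ |
| $+1$ to $z$ | capacitor | $58i/3$ |

Substitution verifies Kirchhoff's law at $v$ and $z$. It gives $T=5/4$ and $|Y|<101\,\omega C$, so $Z/R\ge1.25/(1+101x)$.

A 10 µm × 10 µm pixel of the same film, with the same load and frequency, has $x\approx3.6\times10^{-4}$. This network then gives $R_V>1.2\,R_IR$. At one electron per photon, that is more than 22 kV/W, whereas direct connection is limited to 18.6 kV/W. The spiral networks make the improvement factor grow without bound as $x$ decreases.

These statements concern the signal at one frequency. The added resistors contribute thermal noise, and no improvement in detectivity is claimed. The attained values assume ideal elements, and the added capacitors can be much larger than the film capacitance.

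## 4. Conclusion

For an unbiased film coupled to its load by resistors and capacitors, the best voltage responsivity at large mismatch is

$$R_V^{\max}\sim A\,R_I\,\min(R,X)^{\cos^2(\pi/8)}\max(R,X)^{\sin^2(\pi/8)},\qquad A\approx0.530 .$$

This exceeds the directly connected responsivity of the same film by a factor that grows without bound, whatever the film's quantum efficiency. Neither the exponent nor the constant can be improved within this class of networks. When $R$ and $X$ are within a factor $1+\sqrt2$ of each other, direct connection is exactly optimal. The networks remain to be tested experimentally.
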